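\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\kest}{\hat{k}}
\newcommand{\Geom}{\mathsf{Geom}}
\newcommand{\NS}{\mathsf{NoisySum}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Differential Privacy from Growth Rates: $k$-Core Decomposition,\\
Low Out-Degree Ordering, and Densest Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhulipala, Liu, Raskhodnikova, Shi, Shun, and Yu (FOCS 2022) showed that core numbers can be approximated under $\eps$-local edge differential privacy (LEDP) in $O(\log n)$ rounds, with multiplicative error $2+\eta$ and additive error $O(\log^3 n/\eps)$. We give a short proof of this theorem that uses no levels, thresholds, or guesses of the answer. Every node holds one public weight and repeatedly replaces it by a noisy version of $\sum_{u\in N(v)}\min\{w(u),w(v)\}$. The growth rate of the weight is the estimate, and the analysis is two short inductions. The additive error improves to $O(\log^2 n/\eps)$, and the same run yields a low out-degree ordering.

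Replacing the minimum by $w(u)w(v)/(w(u)+w(v))$ gives an $O(\log n)$-round $\eps$-LEDP algorithm for $(1+\eta,O(\log^2 n/\eps))$-approximate densest subgraph that can be simulated in $O((n+m)\log^3 n)$ time. This implies both the local and the central densest subgraph theorems of that paper.
\end{abstract}

\section{Introduction}

Core numbers, low out-degree orderings, and densest subgraphs all describe where the edges of a network concentrate. They can also expose individual edges: exact core numbers may identify a clique, and with it every relationship among its members. \emph{Differential privacy}~\cite{DMNS06} rules out such inferences. In its \emph{central} model a trusted curator sees the graph. In its \emph{local} model~\cite{KLNRS11} each node keeps its adjacency list and publishes only randomized messages.

Dhulipala et al.~\cite{DLRSSY22} gave the first locally private algorithms for these three problems, together with a $(1+\eta)$-approximate densest subgraph algorithm in the central model. Their local algorithms move nodes through a level data structure, with one group of levels for each guess of the answer. Their central algorithm applies multiplicative weights to private loads on the edges, once for each guess of the density, and needs a separate privacy analysis.

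We show that all four results follow from a noisy power iteration. Nothing has to be guessed, because the unknown quantity appears as the rate at which a weight grows. The iteration does not have to converge either: we only bound its growth from above and below.

\paragraph{Outline}
Section~\ref{sec:prelims} fixes definitions and describes the one randomizer we use. Section~\ref{sec:results} states the results. Section~\ref{sec:core} treats core numbers and orderings, and Section~\ref{sec:densest} treats densest subgraphs. The main theorem needs only Lemmas~\ref{lem:noise} and~\ref{lem:core}. No proof relies on a result of~\cite{DLRSSY22} or of the works discussed next.

\paragraph{Related Works}
\textit{Private Core Decomposition.}
Later work lowered the additive error by privatizing peeling with continual counting~\cite{HSZ24} or with a multidimensional sparse vector technique~\cite{DLL23,DHLLSZ25}. The latter gives additive error $O(\log n/\eps)$, with factor $2+\eta$ in $O(\log^2 n)$ rounds or factor $1$ in $O(n)$ rounds. These errors are smaller than ours, but the algorithms use more than the $O(\log n)$ rounds of the theorem proved here.

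\textit{Private Densest Subgraph.}
Dinitz, Kale, Lattanzi, and Vassilvitskii~\cite{DKLV25} give a simple $O(\log n)$-round $\eps$-LEDP algorithm with factor $2+\eta$ and additive error $O(\log^2 n/\eps)$. They also obtain factor $1$ under the weaker $(\eps,\delta)$-LEDP, using polynomially many rounds. We borrow their way of choosing a dense part of a public ordering from noisy degree counts. In the central model, a recent preprint~\cite{Wit26} gives a polynomial-time pure private algorithm with factor $1$ and additive error $O(\log n/\eps)$.

\textit{Non-Private Algorithms.}
The simplest earlier route to $(2+\eta)$-approximate core numbers that we know is to peel for $O(\log n)$ steps at each of $O(\log n)$ thresholds; see~\cite{GLM19,MPS26}, and~\cite{CSS21} for a distributed form. The $O(\log n)$-round algorithm of~\cite{DLRSSY22} is a noisy version of this procedure.

The analysis closest to ours is that of De Man, Dhulipala, Gowda, and Wang~\cite{DDGW26}. They split each edge between its endpoints according to node ``pressures,'' and show that pressures which nearly equal the resulting loads approximate core numbers and maximum density. Two steps that we use appear in their accuracy proof: charging a weighted sum to a peeling order (our Lemma~\ref{lem:core}), and bounding an edge's contribution by concavity of a small power (our Lemma~\ref{lem:potential}). Their algorithm is dynamic and reaches balance through $O(\log^2 n)$ rounds of small adjustments, while ours never needs a balanced state.

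Without noise, the iteration of Section~\ref{sec:densest} is proportional response~\cite{WZ07}, which Chan and Xue~\cite{CX25} apply to density decompositions. Other power iterations have been used to find dense subgraphs~\cite{And10} and core--periphery structure~\cite{TH19}. Lemma~\ref{lem:cw} is a standard device from nonlinear Perron--Frobenius theory~\cite{GG04}, and the level-set rounding in Lemma~\ref{lem:potential} is Charikar's~\cite{Cha00}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Graph Definitions}

Let $G=(V,E)$ be a simple undirected graph with $V=[n]$, $n\ge2$, and $m$ edges. We write $N(v)$ for the neighbors of $v$ and $E(S)$ for the edges with both endpoints in $S$. Inequalities and minima of vectors are taken coordinatewise.

The \defn{$k$-core} is the largest, possibly empty, induced subgraph in which every node has degree at least $k$. The \defn{core number} $k(v)$ is the largest $k$ for which the $k$-core contains $v$, and the \defn{degeneracy} is $d=\max_v k(v)$. The \defn{out-degree} of a node in an ordering of $V$ is the number of its neighbors that come after it. The \defn{density} of a nonempty set $S$ is $\rho(S)=|E(S)|/|S|$, and $D^*=\max_S\rho(S)$.

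\begin{definition}[$(\phi,\zeta)$-Approximation]
Estimates $\kest$ of the core numbers are $(\phi,\zeta)$-approximate if $k(v)-\zeta\le\kest(v)\le\phi k(v)+\zeta$ for all $v$. An ordering is $(\phi,\zeta)$-approximate if all out-degrees are at most $\phi d+\zeta$. A set $S$ is a $(\phi,\zeta)$-approximate densest subgraph if $\rho(S)\ge D^*/\phi-\zeta$.
\end{definition}

\subsection{Local Edge Differential Privacy (LEDP)}

An algorithm is \defn{$\eps$-edge DP} if adding or deleting one edge changes the probability of any set of outputs by a factor of at most $e^\eps$. A \defn{local randomizer} is an edge DP algorithm whose only private input is one node's adjacency list.

\begin{definition}[LEDP~\cite{DLRSSY22}]
In each round of a local protocol, a curator who sees only the public transcript assigns local randomizers to the nodes, and the nodes publish the results. The protocol is \defn{$\eps$-LEDP} if its entire transcript is $\eps$-edge DP.
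\end{definition}

Any output computed from such a transcript is $\eps$-edge DP. As in the algorithms of~\cite{DLRSSY22}, we take $\eps\le1$. The parameter $\eta>0$ is a constant, and we may assume $\eta\le1$. \defn{With high probability} means with probability at least $1-n^{-c}$, for an arbitrary constant $c\ge1$ fixed in advance.

\subsection{Differential Privacy Tools}

We use the standard geometric mechanism, shifted so that it overestimates. The distribution $\Geom(\beta)$ gives each integer $i$ probability $\frac{e^\beta-1}{e^\beta+1}e^{-\beta|i|}$. Summing the series shows that $\Pr[|X|>j]=2e^{-\beta j}/(e^\beta+1)\le e^{-\beta j}$ for $X\sim\Geom(\beta)$ and integers $j\ge0$.

For a protocol with $T$ rounds, put
\[
 b=\Big\lceil\frac{4T}{\eps}\ln(2Tn^{c+1})\Big\rceil,\qquad B=2b+2 .
\]
When $T=O(\log n)$, we have $B=O(\log^2 n/\eps)$. Given public coefficients $a_u\in[0,1]$, node $v$ reports the sum $s=\sum_{u\in N(v)}a_u$ as follows. It computes the integer $z=\sum_{u\in N(v)}\lceil na_u\rceil$, draws a fresh $X\sim\Geom(\eps/(4Tn))$, and releases
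\[
 \NS_v(a_u)=\lceil (z+X)/n+b\rceil,\quad\text{clipped to the interval }[1,n].
\]
The release is \defn{accurate} if it lies in $[s,s+B]$.

\begin{lemma}\label{lem:noise}
Suppose each node makes at most $2T$ releases, each a call to $\NS$ whose coefficients are determined by the transcript so far. Then the protocol is $\eps$-LEDP, and with probability at least $1-n^{-c}$ all releases are accurate.
\end{lemma}

\begin{proof}
Changing one neighbor of $v$ shifts $z$ by at most $n$, so it changes the probability of any released value by a factor of at most $e^{\eps/(4T)}$. The probability of a fixed transcript is the product of the conditional probabilities of its releases. Changing one edge affects only the at most $4T$ factors that belong to its two endpoints. This proves privacy.

Each draw has $|X|>nb$ with probability at most $e^{-\eps b/(4T)}\le1/(2Tn^{c+1})$, and there are at most $2Tn$ draws. If $|X|\le nb$, then $s\le z/n\le s+1$ puts the unclipped value in $[s,s+B]$. Clipping keeps it there, because $s\le n$ and $s+B\ge1$.
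\end{proof}

\section{Our Contributions and Technical Overview}\label{sec:results}

Our main result is a short proof of the $k$-core theorem of Dhulipala et al.~\cite[Theorem~3.1]{DLRSSY22}, with the additive error reduced by a factor of $\log n$.

\begin{theorem}[$\eps$-LEDP $k$-Core Decomposition]\label{thm:core}
For every constant $\eta>0$, an $\eps$-LEDP algorithm with $O(\log n)$ rounds and $O(\log n)$-bit messages outputs $(2+\eta,O(\log^2 n/\eps))$-approximate core numbers with high probability.
\end{theorem}

Start with all weights equal to $1$, and repeatedly replace $w(v)$ by $\sum_{u\in N(v)}\min\{w(u),w(v)\}$. After $t$ steps, every weight in the $k$-core is at least $k^t$. Outside the $(k+1)$-core, the total weight grows by a factor of at most $2k$ per step. Hence a node of core number $k$ has weight between $k^T$ and $n(2k)^T$ after $T$ steps, and for $T=O(\log n)$ taking the $T$-th root makes the factor $n$ harmless. Privacy comes cheaply because the \emph{ratio} of the new weight to the old one has sensitivity $1$. Noise in that ratio only turns $2k$ into $2k+B$.

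Compared with threshold peeling, this removes the grid of thresholds, the parallel copies, and the step that recovers an estimate from the copies in which a node survives. The number $k$ occurs only in the analysis, so one run serves all core numbers. Dropping the copies is also what saves the logarithm. The same transcript gives an ordering, which strengthens~\cite[Theorem~3.2]{DLRSSY22}.

\begin{theorem}[$\eps$-LEDP Low Out-Degree Ordering]\label{thm:order}
The algorithm of Theorem~\ref{thm:core} also outputs an ordering that is $(2+\eta,O(\log^2 n/\eps))$-approximate with high probability.
\end{theorem}

For densest subgraphs we change the update so that the two endpoints of an edge share exactly one unit between them.

\begin{theorem}[$\eps$-LEDP Densest Subgraph]\label{thm:densest}
For every constant $\eta>0$, an $O(\log n)$-round $\eps$-LEDP algorithm outputs a set $S$ and a number $\hat D$ such that, with high probability,
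\[
 \frac{D^*}{1+\eta}-O\Big(\frac{\log^2 n}{\eps}\Big)\le\hat D\le\rho(S).
\]
A central curator can run it as an $\eps$-edge DP algorithm in $O((n+m)\log^3 n)$ worst-case time.
\end{theorem}

This implies the local $(4+\eta,O(\log^3 n/\eps))$-approximation of~\cite[Theorem~3.3]{DLRSSY22}. It also implies the central $(1+\eta,O(\log^4 n/\eps))$-approximation of~\cite[Theorem~3.4]{DLRSSY22}, with the same running time. We do not use or reprove that paper's general framework of locally adjustable algorithms.

\section{Local Algorithms for Core Decomposition and Low Out-Degree Ordering}\label{sec:core}

\subsection{Detailed Algorithm}

Algorithm~\ref{alg:core} keeps one positive integer weight per node.

\begin{algorithm}[ht]
\caption{$\eps$-LEDP Core Decomposition}\label{alg:core}
Set $T=\lceil\log_{1+\eta/2}n\rceil$ and $w_0(v)=1$ for all $v$.\\
\For{$t=0$ \KwTo $T-1$}{
 Each node $v$ releases $g_t(v)=\NS_v\big(\min\{1,\,w_t(u)/w_t(v)\}\big)$.\\
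 The curator publishes $w_{t+1}(v)=g_t(v)\,w_t(v)$ for all $v$.
}
\Return $\kest(v)=w_T(v)^{1/T}$ for all $v$.
\end{algorithm}

\subsection{LEDP and Approximation Guarantees}

Define $F(w)(v)=\sum_{u\in N(v)}\min\{w(u),w(v)\}$. The sum that $v$ reports in round $t$ is $F(w_t)(v)/w_t(v)$. So if all releases are accurate, then
\begin{equation}\label{eq:sandwich}
 F(w_t)\le w_{t+1}\le F(w_t)+Bw_t\qquad(0\le t<T).
\end{equation}

\begin{lemma}\label{lem:core}
If \eqref{eq:sandwich} holds, then every node $v$ satisfies $k(v)^T\le w_T(v)\le n\,(2k(v)+B)^T$.
\end{lemma}

\begin{proof}
Let $k=k(v)$. For the lower bound, suppose every node of the $k$-core has weight at least $k^t$ at time $t$, as is true for $t=0$. Each such node $u$ has at least $k$ neighbors in the $k$-core, so $w_{t+1}(u)\ge F(w_t)(u)\ge k^{t+1}$. By induction, $w_T(v)\ge k^T$.

For the upper bound, let $U\ni v$ be the set of nodes outside the $(k+1)$-core. Repeatedly delete a node that has at most $k$ remaining neighbors. By the definition of the $(k+1)$-core, this deletes exactly $U$. Charge each edge that meets $U$ to the endpoint deleted first, so that each $u\in U$ is charged at most $k$ edges. An edge charged to $u$ appears at most twice in $\sum_{x\in U}F(w_t)(x)$, each time with value at most $w_t(u)$. Therefore
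\[
 \sum_{u\in U}w_{t+1}(u)\le(2k+B)\sum_{u\in U}w_t(u).
\]
The sum is at most $n$ when $t=0$, so $w_T(v)\le n(2k+B)^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
There are $T=O(\log n)$ rounds, and in each of them a node sends one integer in $[n]$. By Lemma~\ref{lem:noise}, the protocol is $\eps$-LEDP and \eqref{eq:sandwich} holds with high probability. Since $n^{1/T}\le1+\eta/2\le2$, taking $T$-th roots in Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:core}
 k(v)\le\kest(v)\le(2+\eta)\,k(v)+2B\qquad\text{for all }v,
\end{equation}
where $B=O(\log^2 n/\eps)$.
\end{proof}

\subsection{Low Out-Degree Ordering}

From the public weights, the curator can compute
\begin{equation}\label{eq:y}
 R=\max_v w_T(v)^{1/T}\qquad\text{and}\qquad y=\min_{0\le t<T}\frac{w_t}{R^t}.
\end{equation}
The next lemma converts a bound on growth over $T$ steps into a bound for a single step. We state it for a general map so that Section~\ref{sec:densest} can reuse it. A map $M$ on positive vectors is \defn{monotone} if $x\le x'$ implies $M(x)\le M(x')$, and \defn{homogeneous} if $M(\lambda x)=\lambda M(x)$ for all $\lambda>0$.

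\begin{lemma}\label{lem:cw}
Let $M$ be monotone and homogeneous, and let $w_0=\mathbf 1,w_1,\dots,w_T$ be positive vectors with $M(w_t)\le w_{t+1}$ for $0\le t<T$. Then $R$ and $y$ from \eqref{eq:y} satisfy $M(y)\le Ry$.
\end{lemma}

\begin{proof}
For each $t<T$ we have $y\le w_t/R^t$, and hence $M(y)\le M(w_t)/R^t\le w_{t+1}/R^t$. Thus $M(y)\le R\min_{1\le t\le T}w_t/R^t$. This minimum is at most $y$, because $w_T/R^T\le\mathbf 1=w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The curator sorts the nodes by non-decreasing $y$, which needs no further releases. Suppose \eqref{eq:sandwich} holds. The map $F$ is monotone and homogeneous, so $F(y)(v)\le Ry(v)$ by Lemma~\ref{lem:cw}. Every neighbor that comes after $v$ contributes exactly $y(v)>0$ to $F(y)(v)$. The out-degree of $v$ is therefore at most $R$, and $R\le(2+\eta)d+2B$ by \eqref{eq:core}.
\end{proof}

\section{$\eps$-LEDP Densest Subgraph}\label{sec:densest}

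\subsection{Detailed Algorithm}

Given positive weights $w$, let $v$ take the share $w(u)/(w(u)+w(v))$ of each incident edge $\{u,v\}$. The two shares of an edge add up to $1$. Define the \defn{load} $\ell_w(v)$ and the map $H$ by
\[
 \ell_w(v)=\sum_{u\in N(v)}\frac{w(u)}{w(u)+w(v)},\qquad
 H(w)(v)=w(v)\,\ell_w(v)=\sum_{u\in N(v)}\Big(\frac1{w(u)}+\frac1{w(v)}\Big)^{-1}.
\]
The last expression shows that $H$ is monotone and homogeneous. Algorithm~\ref{alg:densest} iterates $H$ with noise, and in each round it estimates the density of every suffix of the nodes sorted by weight. Its parameters are
\[
 \alpha=\tfrac12\log_2(1+\eta)\in(0,\tfrac12],\qquad
 T=\Big\lceil\frac{2\ln n}{\alpha\ln(1+\eta)}\Big\rceil=O(\log n),
\]
so that $2^\alpha$ and $n^{1/(\alpha T)}$ are both at most $\sqrt{1+\eta}$.

\begin{algorithm}[ht]
\caption{$\eps$-LEDP Densest Subgraph}\label{alg:densest}
Set $w_0(v)=1$ for all $v$.\\
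\For{$t=0$ \KwTo $T-1$}{
 Let $\pi_t$ order the nodes by non-decreasing $w_t$, with ties broken by index.\\
 Each node $v$ releases $g_t(v)=\NS_v\big(w_t(u)/(w_t(u)+w_t(v))\big)$.\\
 Each node $v$ releases $o_t(v)=\NS_v\big(\mathbf 1[u\text{ comes after }v\text{ in }\pi_t]\big)$.\\
 The curator publishes $w_{t+1}(v)=g_t(v)\,w_t(v)$ for all $v$.
}
Choose $t<T$ and a nonempty suffix $S$ of $\pi_t$ that maximize $\hat\rho_t(S)=\frac1{|S|}\sum_{v\in S}o_t(v)$.\\
\Return $S$ and $\hat D=\hat\rho_t(S)-B$.
\end{algorithm}

\subsection{LEDP Guarantees}

Each node makes $2T$ releases in $T$ rounds, all with public coefficients. By Lemma~\ref{lem:noise}, Algorithm~\ref{alg:densest} is $\eps$-LEDP and all its releases are accurate with high probability.

\subsection{Approximation Analysis}

Throughout this subsection we assume that all releases are accurate. In particular,
\begin{equation}\label{eq:sandwich2}
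 H(w_t)(v)\le w_{t+1}(v)\le\big(\ell_{w_t}(v)+B\big)\,w_t(v).
\end{equation}
Define $R$ and $y$ by \eqref{eq:y}, and let $\sigma$ be the largest density of a nonempty suffix of any of $\pi_0,\dots,\pi_{T-1}$. We bound the growth rate $R$ from below by $D^*$ and from above in terms of $\sigma$.

\begin{lemma}\label{lem:lower}
$D^*\le R$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cw} gives $H(y)\le Ry$, which says that $\ell_y(v)\le R$ for all $v$. Both shares of an edge inside a set $S$ go to nodes of $S$, so $|E(S)|\le\sum_{v\in S}\ell_y(v)\le R|S|$.
\end{proof}

\begin{lemma}\label{lem:potential}
$R\le n^{1/(\alpha T)}(2^\alpha\sigma+B)$.
\end{lemma}

\begin{proof}
Let $\Phi_t=\sum_v w_t(v)^\alpha$. Fix $t<T$, and write $p(v)=w_t(v)^\alpha$ and $\ell=\ell_{w_t}$. An edge whose endpoints have weights $x$ and $x'$ contributes
\[
 \frac{x'}{x+x'}\,x^\alpha+\frac{x}{x+x'}\,(x')^\alpha
 \le\Big(\frac{2xx'}{x+x'}\Big)^\alpha\le2^\alpha\min\{x,x'\}^\alpha
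\]
to $\sum_v p(v)\ell(v)$, where the first inequality is the concavity of the $\alpha$-th power. Each level set $S_\theta=\{v:p(v)>\theta\}$ is a suffix of $\pi_t$, so $|E(S_\theta)|\le\sigma|S_\theta|$. Hence
\[
 \sum_v p(v)\ell(v)\le2^\alpha\sum_{\{u,v\}\in E}\min\{p(u),p(v)\}
 =2^\alpha\int_0^\infty|E(S_\theta)|\,d\theta
 \le2^\alpha\sigma\int_0^\infty|S_\theta|\,d\theta=2^\alpha\sigma\,\Phi_t .
\]
By \eqref{eq:sandwich2} and concavity again,
\[
 \frac{\Phi_{t+1}}{\Phi_t}\le\sum_v\frac{p(v)}{\Phi_t}\big(\ell(v)+B\big)^\alpha
 \le\Big(\sum_v\frac{p(v)}{\Phi_t}\,\ell(v)+B\Big)^\alpha\le(2^\alpha\sigma+B)^\alpha .
\]
Since $\Phi_0=n$, we conclude that $R^{\alpha T}\le\Phi_T\le n(2^\alpha\sigma+B)^{\alpha T}$.
\end{proof}

\begin{lemma}\label{lem:output}
The output of Algorithm~\ref{alg:densest} satisfies $D^*/(1+\eta)-2B\le\hat D\le\rho(S)$.
\end{lemma}

\begin{proof}
The two preceding lemmas and the choice of $\alpha$ and $T$ give $D^*\le(1+\eta)(\sigma+B)$. For any nonempty suffix $S'$ of $\pi_t$, the out-degrees of its nodes sum to $|E(S')|$. Accuracy therefore gives $\rho(S')\le\hat\rho_t(S')\le\rho(S')+B$. The largest estimate is at least $\sigma$, so $\rho(S)\ge\hat D\ge\sigma-B\ge D^*/(1+\eta)-2B$.
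\end{proof}

\subsection{Efficiency Analysis}

We use $O(\log n)$-bit words. As in~\cite{DLRSSY22}, drawing a geometric sample and adding it to a count takes constant time. We may assume that $b$ fits in $O(1)$ words, since for $\eps<1/n$ the output $(V,0)$ already meets the guarantee.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:densest} can be simulated exactly in $O((n+m)\log^3 n)$ worst-case time.
\end{lemma}

\begin{proof}
Every weight is an integer in $[1,n^T]$. Adding or comparing weights, or multiplying one by an integer in $[n]$, therefore takes $O(T)$ time. In a round, sorting uses $O(n\log n)$ such operations and updating the weights uses $O(n)$. For each $v$ and $u\in N(v)$, the rounded coefficient in $g_t(v)$ is the least $q\in[n]$ with $q\,(w_t(u)+w_t(v))\ge n\,w_t(u)$, which binary search finds in $O(\log n)$ operations. The out-degrees, noise, and suffix sums take $O(n+m)$ further time. The total over $T$ rounds is $O((n+m)T^2\log n)$.
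\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:densest}]
Combine Lemmas~\ref{lem:noise}, \ref{lem:output}, and~\ref{lem:time}, using $T=O(\log n)$ and $B=O(\log^2 n/\eps)$. The central simulation is $\eps$-edge DP because its output is a function of the transcript.
\end{proof}

\end{document}
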